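# On the dual model for 5f electrons in extended systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Partial localization of 5f electrons by Hund's rule correlations has been demonstrated numerically on two and three sites. We prove it for systems of any size when the $j_z=\pm3/2$ hopping $t$ dominates and Hund's coupling is strong. On every lattice, for chemical potentials near the band centre, the other orbitals have a kinetic energy of order $t'^2/t$ at most, where $t'$ bounds their bare hopping. Their spectral weight near the Fermi level is at most of order $(t'/t)^2$. With arbitrarily weak randomness in the hopping, their effective hopping is suppressed on every lattice at every filling. On rings it vanishes exactly, and we determine all ground states.

## I. Introduction

The dual model of uranium compounds treats two 5f electrons per ion as localized and places the others in a band formed from the $j_z=\pm3/2$ orbitals. It accounts for the heavy quasiparticles of UPt$_3$ [1], but it takes this division as an input.

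Efremov, Hasselmann, Runge, Fulde and Zwicknagl [2] proposed a microscopic origin. They diagonalized clusters of two and three sites and measured the effective hopping of an orbital $m$ by $\langle c_m^\dagger(x)c_m(y)\rangle$. For a partly filled free band this quantity is of order one, however narrow the band. They found it strongly reduced for the weakly hopping orbitals, and zero in a ferromagnetic phase.

Later work tested approximation schemes on clusters [3], treated chains by cluster perturbation theory [4], and gave mean-field phase diagrams (see Ref. [5]). The closest rigorous work is by Fröhlich and Ueltschi [6], who proved metallic ferromagnetism for a light and a heavy band. They fix the two band populations in advance and use an Ising-like Hund coupling. We know of no proof of partial localization in an extended system with the rotationally invariant 5f interaction.

The purpose of this paper is to give one, with bounds independent of the system size. It rests on two observations. First, the dominant hopping conserves a $\mathbb Z_3$ charge on each site, and the configurations assumed in the dual model are neutral. Second, a neutral site can reproduce all dominant transitions of a charged site with 7% larger amplitudes, whatever the state of its surroundings. A charge therefore costs a fixed fraction of the binding energy of the site.

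Section II defines the model, and Section III treats one site in an arbitrary environment. Section IV contains the three theorems on partial localization, and Section V discusses their scope. The Appendices give the atomic matrix elements and an estimate for open chains.

## II. Model Hamiltonian

The lattice is any finite graph in which each site has between 1 and $z$ neighbours. Each site carries a $j=5/2$ shell with operators $c_m(x)$. As in Ref. [2], the occupation $n_x$ is restricted to 2 or 3, and all operators are projected accordingly. We write $c_\sigma=c_{3\sigma/2}$, $\sigma=\pm$, for the *dominant* orbitals and call the other four *weak*. The Hamiltonian is

$$
H=\sum_x h_x+K+V,\qquad K=-t\sum_{\langle xy\rangle,\sigma}\xi_{xy}\left(c_\sigma^\dagger(x)c_\sigma(y)+{\rm h.c.}\right),\tag{1}
$$

with $t>0$ and real amplitudes $1/2\le|\xi_{xy}|\le1$.

The term $h_x$ is the Coulomb interaction of Ref. [2], shifted by a linear function of $n_x$ so that it vanishes on the Hund multiplets $|4,M\rangle$ of $f^2$ and $|\frac92,M\rangle$ of $f^3$. Let $P_x$ project on these multiplets. Then $h_x\ge\Delta(1-P_x)$, where $\Delta$ is the Hund splitting, about 1 eV in Ref. [2].

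The operator $V$ has one term for each site and each bond. Each term conserves the electron number $N$ and has norm at most $t'$. This covers the hopping $t_{1/2},t_{5/2}$ and the magnetic field of Ref. [2]. It also covers crystal fields and hopping that does not conserve $j_z$.

We either fix $N$, or include $-\mu N$ in $H$ and allow all $N$. In both cases $E$ is the lowest energy. Positive constants $c,C$ depend only on $z$, and

$$\epsilon=t'/t+\sqrt{t/\Delta}.$$

Define the charge

$$q_x=J_z(x)-\tfrac32n_x\pmod 3 .\tag{2}$$

Adding an electron changes it by $m-\frac32$, which vanishes modulo 3 only for the dominant orbitals. Hence $h_x$ and $K$ conserve every $q_x$. Let $Q_x$ project on $q_x\ne0$. The neutral Hund states are

$$|4,\pm3\rangle,\quad|4,0\rangle,\quad|\tfrac92,\pm\tfrac92\rangle,\quad|\tfrac92,\pm\tfrac32\rangle .$$

The states $|4,\pm3\rangle$ have two electrons in weak orbitals. The four $f^3$ states have two weak electrons and one dominant electron (Appendix A).

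Put $a_\sigma=Pc_\sigma P$ and $\alpha_\sigma(M)=\langle\frac92,M+\frac32\sigma|c^\dagger_\sigma|4,M\rangle$. These amplitudes are real, and $\alpha_\sigma(M)^2=w(\sigma M)$ with

| $M$ | 4 | 3 | 2 | 1 | 0 | −1 | −2 | −3 | −4 |
|---|---|---|---|---|---|---|---|---|---|
| $w(M)$ | 0 | 1 | 9/14 | 1/7 | 5/588 | 25/98 | 121/196 | 16/21 | 1/2 |

The operator $R=\sum_\sigma\{a_\sigma,a_\sigma^\dagger\}$ is diagonal in the Hund states. The table gives

$$R\ge\tfrac5{294}P,\qquad R\le1\ \text{on }f^3,\qquad R\le\tfrac{171}{196}\ \text{on charged }f^3\text{ states}.\tag{3}$$

We shall also use the following inequality. If $P$ is a projector and $X=X^\dagger$ has $\|X\|\le\Delta/2$, then

$$X+\Delta(1-P)\ge PXP-2\|X\|^2/\Delta .\tag{4}$$

Indeed, let the components of a vector inside and outside $P$ have norms $u$ and $e$. Then $X-PXP+\Delta(1-P)$ has expectation at least $\Delta e^2/2-2\|X\|ue\ge-2\|X\|^2u^2/\Delta$.

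## III. One site in a lattice

Fix a site $x$ and write

$$H=H_x+h_x+K_x+V_x ,$$

where $K_x$ and $V_x$ collect the terms of $K$ and $V$ that touch $x$. We have $\|K_x\|\le2zt$ and $\|V_x\|\le v:=(z+1)t'$. The remainder $H_x$ depends on site $x$ only through $n_x$.

Let $E_x$ be the lowest eigenvalue of $H_x$. We call $g_x=E_x-E$ the *binding energy* of the site. A ground state of $H_x$ with $x$ in a Hund state of definite occupation is a trial state for $H$, so $g_x\ge-v$.

Below we replace the state of a site by an isometry that stores the old state in an auxiliary space. Since $H$ does not act on that space, the variational principle still applies.

### A. Charged and neutral sites

**Lemma 1.** *Let $\lambda=14/\sqrt{171}$. There is an isometry $W$ from the charged states of a site into the neutral Hund states times an auxiliary space. It conserves $n$, and on the charged states*

$$W^\dagger c_\sigma^\dagger W=\lambda\,a_\sigma^\dagger\qquad(\sigma=\pm).\tag{5}$$

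This is a Stinespring dilation of the kind used in the theory of matrix ranges [7]. We construct it explicitly.

*Proof.* The charged $f^2$ Hund states have $M=\pm1,\pm2,\pm4$. Put $\nu(M)=-\operatorname{sgn}M$. With orthonormal auxiliary vectors $e$, define

$$W|4,M\rangle=|4,3\nu(M)\rangle\otimes e_M,$$

$$W|\tfrac92,M'\rangle=\lambda\sum_\sigma\frac{\alpha_\sigma(M)}{w(3\sigma\nu(M))}\,a_\sigma^\dagger|4,3\nu(M)\rangle\otimes e_M+\sqrt{1-\lambda^2r(M')}\;|\tfrac92,\tfrac92\rangle\otimes e_{M'} .$$

In the sum $M=M'-\frac32\sigma$, and terms with $|M|>4$ are omitted. The number $r$ is

$$r(M')=\sum_\sigma\frac{w(\sigma M)}{w(3\sigma\nu(M))}.$$

It is even in $M'$, and the table gives

$$r(\tfrac52)=\tfrac3{16}+\tfrac12=\tfrac{11}{16},\qquad r(-\tfrac12)=\tfrac{121}{196}+\tfrac{25}{98}=\tfrac{171}{196},\qquad r(-\tfrac72)=\tfrac{27}{32}.$$

Thus $\lambda^2r\le1$, and the square root is real. Each vector of an orthonormal basis of charged non-Hund states is sent to a neutral Hund state of the same $n$, with a new auxiliary vector.

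The vectors $a^\dagger_\sigma|4,3\nu(M)\rangle\otimes e_M$ are orthogonal for different pairs $(\sigma,M)$ and have squared norms $w(3\sigma\nu(M))$. So $W$ is an isometry. Moreover, $c_\sigma^\dagger W|4,M\rangle$ overlaps only the image of $|\frac92,M+\frac32\sigma\rangle$, and the overlap is $\lambda\alpha_\sigma(M)$. The auxiliary vectors make all other matrix elements in Eq. (5) vanish. ∎

### B. Energy of a charge

**Lemma 2.** *Let $\kappa=1-1/\lambda$, so that $\kappa>1/16$, and let $\Delta\ge4zt$. Then*

$$Q_x(H-E)Q_x\ge Q_x\left[\kappa(H_x-E)-2v-8z^2t^2/\Delta\right]Q_x .\tag{6}$$

*If $g_x\ge64(v+4z^2t^2/\Delta)$, the spectral projector $\Pi$ of $H$ on $[E,E+g_x/64]$ satisfies*

$$\|Q_x\Pi\|\le64\,v/g_x .\tag{7}$$

*Proof.* Let $\chi=Q_x\chi$ be a unit vector and put $\tilde K=P_xK_xP_x$. The map $W$ conserves $n_x$, so it leaves $\langle H_x\rangle$ unchanged. It also satisfies $h_xW=0$. By Lemma 1,

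$$E\le\langle W\chi|H|W\chi\rangle\le\langle H_x+\lambda\tilde K\rangle_\chi+v .$$

Therefore

$$\langle H_x+\tilde K-E\rangle_\chi=\lambda^{-1}\langle H_x+\lambda\tilde K-E\rangle_\chi+\kappa\langle H_x-E\rangle_\chi\ge\kappa\langle H_x-E\rangle_\chi-v .$$

Equation (4) gives $H\ge H_x+\tilde K-8z^2t^2/\Delta-v$. This proves Eq. (6).

Under the condition on $g_x$, the right side of Eq. (6) is at least $(g_x/32)Q_x$. We now use the Davis–Kahan argument [8]. Since $Q_x$ commutes with $H-V_x$,

$$Q_x(H-E)Q_x\Pi=Q_x\Pi\,(H-E)\Pi-Q_xV_x(1-Q_x)\Pi .$$

Taking norms gives $(g_x/32)\|Q_x\Pi\|\le(g_x/64)\|Q_x\Pi\|+v$, which is Eq. (7). ∎

### C. Binding energy

Site $x$ couples to its neighbours through $B_\sigma=\sum_y\xi_{xy}a_\sigma(y)$. For a unit vector $\phi$ with definite $n_x$, put

$$\Gamma(\phi)=\sum_\sigma\|B_\sigma\phi\|^2\quad\text{if }n_x=2,\qquad\Gamma(\phi)=\sum_\sigma\|B_\sigma^\dagger\phi\|^2\quad\text{if }n_x=3 .$$

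**Lemma 3.** *Let $\epsilon\le1$ and $\langle H_x\rangle_\phi\le E_x+\eta$ with $\eta\le t$. Then $\langle1-P_y\rangle_\phi\le Ct/\Delta$ for each neighbour $y$, and*

$$g_x\ge c\,t\,\Gamma(\phi)^2-\eta-C\epsilon t .\tag{8}$$

*Proof.* Replace the state of $y$ by a Hund state with the same occupation. This removes $\langle h_y\rangle$ from $\langle H_x\rangle$ and changes the other terms by at most $Ct$. The result is at least $E_x$. Hence $\Delta\langle1-P_y\rangle\le\eta+Ct$, which is the first claim.

Suppose $n_x=2$, and choose $\sigma$ with $\|B_\sigma\phi\|^2\ge\Gamma/2$. Replace the state of $x$ by $|4,3\sigma\rangle$ and call the result $\chi$. Define

$$b^\dagger=c^\dagger_\sigma(x)|4,3\sigma\rangle\langle4,3\sigma|,\qquad S=b^\dagger B_\sigma-B_\sigma^\dagger b,\qquad e(u)=\langle e^{uS}\chi|H|e^{uS}\chi\rangle .$$

Then $e(0)\le E_x+\eta+v$.

The operator $S$ acts within the Hund multiplets. It commutes with $N$, with every $h_y$, and with all but a bounded number of terms of $K+V$. Thus $|e''(u)|\le\|[[H,S],S]\|\le Ct$.

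Only $K_x$ and $V_x$ contribute to $e'(0)$. With $\bar B_\sigma=\sum_y\xi_{xy}c_\sigma(y)$,

$$e'(0)=2\operatorname{Re}\langle\chi|Hb^\dagger B_\sigma|\chi\rangle\le-2t\operatorname{Re}\langle\bar B_\sigma\chi|B_\sigma\chi\rangle+Ct' .$$

Now $c_\sigma-a_\sigma=c_\sigma(1-P)+(1-P)c_\sigma P$, and each $P_y$ commutes with $B_\sigma$. By the first claim, replacing $\bar B_\sigma$ by $B_\sigma$ changes the scalar product by at most $C\sqrt{t/\Delta}$. Hence $e'(0)\le-t\Gamma+C\epsilon t$.

We have $E\le e(u)$ and $\Gamma\le C$. Choosing $u$ as a small constant times $\Gamma$ gives Eq. (8). For $n_x=3$, start from $|\frac92,\frac92\sigma\rangle$ and replace $S$ by $-S$. The same steps apply with $B_\sigma^\dagger$ in place of $B_\sigma$. ∎

## IV. Partial localization

### A. Any lattice near the band centre

At $\mu=0$ the two Hund multiplets of an isolated ion are degenerate. We first consider an interval around this point.

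**Theorem 1.** *Let $|\mu|\le ct$, $t'\le ct$ and $t\le c\Delta$. Every ground state $\psi$ has the following properties, for every site $x$ and every weak orbital $m$.*

*(a) $\langle Q_x\rangle\le C(t'/t)^2$, while $-\langle K_x\rangle\ge ct$.*

*(b) $|\langle c_m^\dagger(x)c_{m'}(y)\rangle|\le Ct'/t$ for all $m'$ and all $y\ne x$.*

*(c) If $\Pi$ projects on energies in $[E,E+ct]$, then*

$$\|\Pi c_m(x)\psi\|^2+\|\Pi c_m^\dagger(x)\psi\|^2\le C(t'/t)^2 .$$

*Proof.* Take a ground state of the system without site $x$, and put $x$ in $f^2$ or in $f^3$. Both resulting states $\phi_2,\phi_3$ have $\eta\le|\mu|$. Operators on different sites anticommute, so

$$\Gamma(\phi_2)+\Gamma(\phi_3)=\sum_\sigma\langle\{B_\sigma,B_\sigma^\dagger\}\rangle=\sum_y\xi_{xy}^2\langle R_y\rangle\ge\tfrac14\cdot\tfrac5{294}\,(1-Ct/\Delta).$$

Applying Lemma 3 to the larger of the two terms gives $g_x\ge c_1t-|\mu|-C\epsilon t$ with $c_1>0$. For small enough $c$ we have $g_x\ge c_1t/2$, and Eq. (7) gives $\|Q_x\Pi\|\le Ct'/t$. This proves the first part of (a). The second part follows from $E\ge E_x+\langle K_x\rangle-v$.

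An operator $O$ that changes $q_x$ satisfies $O=Q_xO+(1-Q_x)OQ_x$. For $\|O\|\le1$ it follows that

$$\|\Pi O\psi\|\le\|\Pi Q_x\|+\|Q_x\psi\|\le Ct'/t .$$

This gives (c), and also (b) because $\Pi\psi=\psi$. ∎

By (a) and (b), the ratio of weak to dominant kinetic energy is at most $C(t'/t)^2$. The correlations thus reduce it at least to the square of the bare ratio.

Part (c) expresses a Mott gap in the weak orbitals. Its width is of order $t$, although their bare bandwidth is of order $t'$. For $V=0$ the gap is strict, and every site is exactly neutral.

The valence is intermediate on every site. If $p$ is the probability of $f^3$ at $x$, then $|\langle K_x\rangle|\le4zt\sqrt{p(1-p)}$, so (a) keeps $p$ away from 0 and 1.

Theorem 1 also holds in the full Fock space, with $\Delta$ now bounding all other configurations from below as well. In the proofs, read "occupation" as its parity $\pi_x\in\{0,1\}$, and move $-\mu(n_x-2-\pi_x)$ into $h_x$. This lowers $\Delta$ by at most $4|\mu|$, and every step is unchanged.

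### B. Any lattice at any filling

Away from the band centre, $g_x$ may vanish because the neighbours' amplitudes cancel in $B_\sigma$. A small spread of the $\xi_{xy}$ makes this improbable. Let $A_{xy}$ project on $n_x\neq n_y$, the only configurations in which an electron can cross the bond.

**Theorem 2.** *Let the $\xi_{xy}$ be independent, with probability densities at most $\rho$. Let each bond term of $V$ depend at most on the amplitude of its own bond, and let the site terms be fixed. Fix any $N$ or any $\mu$, and any bond $\langle xy\rangle$. With probability at least $1-2\rho\,\epsilon^{1/7}$, every ground state satisfies*

$$\langle Q_xA_{xy}\rangle\le C\epsilon^{1/7},\qquad|\langle c_m^\dagger(x)c_m(y)\rangle|\le C\epsilon^{1/14}\quad(m\text{ weak}).\tag{9}$$

*Proof.* We may assume that $\epsilon$ is small. Put $A=A_{xy}$, $s=\epsilon^{1/7}$ and $\tau=c_0ts^6$, with $c_0$ chosen below.

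For a ground state $\psi$, let $\chi=Q_x\psi$. The eigenvalue equation gives

$$\langle\chi|H-E|\chi\rangle=-\langle\chi|V_x(1-Q_x)|\psi\rangle\le v .$$

By Eq. (6), $\langle\chi|H_x-E|\chi\rangle\le C\epsilon t$. Since $H_x\ge E_x$ and $g_x\ge-v$, we obtain

$$\langle\chi|H_x-E_x|\chi\rangle\le C\epsilon t,\qquad g_x\|\chi\|^2\le C\epsilon t .\tag{10}$$

As in Wegner's estimate [9], we fix all amplitudes except $\xi=\xi_{xy}$. Let $\zeta$ be the largest eigenvalue of $A-(H_x-E_x)/\tau$. This operator does not depend on $\xi$.

If $\zeta\le s$, Eq. (10) gives $\langle\chi|A|\chi\rangle\le s+C\epsilon t/\tau\le Cs$.

If $\zeta>s$, choose a corresponding unit eigenvector $\phi$ with definite $n_x$, independent of $\xi$. It has $\langle A\rangle_\phi>s$ and $\eta\le\tau$. We can write $\Gamma(\phi)=\|\xi f+f'\|^2$, where $f$ and $f'$ do not depend on $\xi$. The two components of $f$ are $a_\sigma(y)\phi$ if $n_x=2$, and $a^\dagger_\sigma(y)\phi$ if $n_x=3$. By Eq. (3) and Lemma 3,

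$$\|f\|^2\ge\tfrac5{294}(s-Ct/\Delta)\ge cs .$$

Hence $\Gamma\ge cs(\xi-\xi_*)^2$ for some real $\xi_*$ independent of $\xi$. Except with probability at most $2\rho s$, we have $|\xi-\xi_*|\ge s$. Lemma 3 then gives

$$g_x\ge c_2ts^6-\tau-C\epsilon t ,$$

where $c_2$ does not depend on $c_0$. Take $c_0=c_2/2$. Since $\epsilon=s^7$, we get $g_x\ge c_2ts^6/4$. Equation (10) yields $\langle\chi|A|\chi\rangle\le\|\chi\|^2\le Cs$.

This proves the first bound in both cases. The operator $O=c_m^\dagger(x)c_m(y)$ changes $q_x$ and obeys $O=AOA$. Hence $|\langle O\rangle|\le2\langle Q_xA\rangle^{1/2}$, which gives the second bound. ∎

The dominant hopping remains finite. Let there be $L$ sites and $N=(2+\delta)L$ electrons. As a trial state, fill $m=\frac52,\frac12$ on every site and put the other electrons in $m=\frac32$. The graph has at least $L/4z$ disjoint bonds, so at least $\min(\delta,1-\delta)L/2z$ of these electrons can occupy bonding states. Comparing energies gives

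$$-\langle K\rangle/L\ge ct\min(\delta,1-\delta)-Ct'$$

in every ground state. Theorem 2 therefore gives partial localization on three-dimensional lattices, frustrated or not, including the fillings 2.5 and 2.67 studied in Ref. [2].

### C. Three sites

Some condition on the amplitudes is necessary. Consider a triangle with $\xi=-1$, $N=7$, $\Delta=\infty$, and weak hopping $t_{1/2}=t_{5/2}=t_w$. With $S_\sigma=\sum_xa_\sigma(x)$, Eq. (3) gives

$$K=t\sum_\sigma S_\sigma^\dagger S_\sigma-t\sum_{x,\sigma}a_\sigma^\dagger(x)a_\sigma(x)\ge-t .$$

Let $\psi_x$ have site $x$ in $|4,4\rangle$. The other two sites are in $|4,3\rangle$ and share one $m=\frac32$ electron antisymmetrically. Each $\psi_x$ attains the bound $-t$.

The operator $V$ has zero expectation in these states. Transfer of an $m=\frac12$ electron gives $|\langle\psi_y|V|\psi_x\rangle|=|t_w|/2$ for $y\ne x$. Hence $E\le-t-|t_w|/2$, and so $\langle V\rangle\le-|t_w|/2$ in the ground state. The weak hopping is not suppressed, however small $t_w$ is. The cause is that $x$ lies on a node of the dominant wave function.

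### D. Complete suppression on rings

Consider a ring of $L\ge3$ sites with $N_c=N-2L$ extra electrons. Let $V$ be the weak hopping of Ref. [2], with amplitudes $\xi_bt_m$ on bond $b$, where $t_{-m}=t_m$ and $|t_m|\le t$. We take $\xi_b=\pm1$ and $\prod_b\xi_b=(-1)^{N_c-1}$. This closed-shell condition includes the ferromagnetic three-site case of Ref. [2].

Let $\Psi_+$ have $m=\frac52,\frac12$ filled on every site and a Fermi sea of $N_c$ electrons in $m=\frac32$. Let $\Psi_-$ be its time reverse. Both are eigenstates with energy

$$E_F=-2t\,\frac{\sin(\pi N_c/L)}{\sin(\pi/L)} ,$$

and in both the weak hopping vanishes by the Pauli principle.

Give a site the label $\pm$ if it lies in the span of $|4,\pm3\rangle$ and $|\frac92,\pm\frac92\rangle$, and the label 0 otherwise. For $b=\langle xy\rangle$, let $F_b$ project on the label pairs $++$ and $--$. It commutes with the total hopping $X_b$ on that bond. Define $\theta$ by

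$$\theta\,t=\|(1-F_b)P_xP_yX_bP_xP_y\| .$$

The condition $\theta<1$ says that the two-site cluster at $\Delta=\infty$ has the ${\cal J}_z=\pm15/2$ doublet as its only ground state. Reference [2] locates the boundary of this phase numerically at $t_{1/2}=t_{5/2}\simeq0.35\,t$. Appendix A proves $\theta<1$ for $|t_m|\le t/100$.

**Theorem 3.** *Let $\theta<1$ and $\delta_0\le N_c/L\le1-\delta_0$ with $\delta_0>0$. There is a $\gamma>0$, depending only on $\delta_0$, such that for*

$$\Delta/t>\max\{24,\ 144/[(1-\theta)\gamma]\}$$

*the ground space is spanned by $\Psi_+$ and $\Psi_-$, for every $L$.*

*Proof.* Define

$$H_F=\sum_bF_bX_b,\qquad H_R=\sum_b(1-F_b)P_xP_yX_bP_xP_y,\qquad D=\sum_b(1-F_b).$$

Assign half of each $h_x$ to each adjacent bond. Apply Eq. (4) on the range of $1-F_b$, with $\Delta/2$ in place of $\Delta$ and $\|X_b\|\le6t$. This gives

$$H\ge\theta\,(H_F+H_R/\theta)+(1-\theta)H_F-144\,(t^2/\Delta)D .\tag{11}$$

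Each bond term of $H_F+H_R/\theta$ moves one electron across the bond and has norm at most $t$. Decompose a unit vector according to the set $Y$ of $f^3$ sites, and let $u_Y$ be the norms of the components. The expectation value is at least $-t\sum u_Yu_{Y'}$, summed over ordered pairs related by one hop. This is an energy of hard-core bosons on the ring, and the Jordan–Wigner transformation bounds it below by $E_F$. The step is the usual absence of a sign problem in one dimension [10].

The operator $H_F$ conserves all labels. If $D=0$, it describes free fermions on the ring, so $H_F\ge E_F$. If $D\ge1$, it describes free fermions on $D$ open segments. Appendix B shows that $H_F\ge E_F+\gamma tD$ in this case.

Equation (11) now gives

$$H\ge E_F+\left[(1-\theta)\gamma t-144\,t^2/\Delta\right]D .$$

The bracket is positive, so every ground state has $D=0$. All labels are then $+$ or all are $-$, and the closed-shell Fermi sea is the unique ground state in each sector. ∎

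## V. Discussion and summary

The partial localization found on clusters in Ref. [2] persists in extended systems. Near the band centre it holds on every lattice, with a quadratic bound on the kinetic energy and a gap in the weak orbitals up to weight $(t'/t)^2$. With weakly random amplitudes, the suppression of weak hopping holds at every filling. Neither result assumes magnetic order or conservation of $j_z$. On rings, the two-site ferromagnetic phase of the strong-coupling limit extends to every length and every intermediate filling.

Theorem 1 allows a small spectral weight inside the gap. This is consistent with the dynamical mean-field result of Kugler and Kotliar [11] that interorbital hopping destabilizes a strict orbital-selective Mott phase at zero temperature.

The results have limits.

- The constants in Theorems 1 and 2 are not optimized and do not reach the parameters of a particular compound. The interval of $\mu$ in Theorem 1 is small, and we have not determined which fillings it covers.
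- For perfect lattices outside that interval, Eq. (7) gives the quadratic law wherever $g_x$ is bounded below. Such a bound remains open for the cubic lattice at general filling.
- We have not proved complete suppression, or metallic conduction in the dominant band, in more than one dimension.

## Appendix A: Hund multiplets

We denote a Slater determinant by its values of $2m$ in decreasing order. Applying $J_-$ to the states of highest weight gives

$$|4,4\rangle=[5,3],\qquad|4,3\rangle=[5,1],\qquad|4,2\rangle=\frac{3[5,-1]+\sqrt5[3,1]}{\sqrt{14}},$$

$$|4,1\rangle=\frac{\sqrt2[5,-3]+\sqrt5[3,-1]}{\sqrt7},\qquad|4,0\rangle=\frac{[5,-5]+3[3,-3]+2[1,-1]}{\sqrt{14}},$$

$$|\tfrac92,\tfrac92\rangle=[5,3,1],\qquad|\tfrac92,\tfrac72\rangle=[5,3,-1],\qquad|\tfrac92,\tfrac52\rangle=\frac{[5,3,-3]+[5,1,-1]}{\sqrt2},$$

$$|\tfrac92,\tfrac32\rangle=\frac{\sqrt{32}[5,1,-3]+\sqrt5[5,3,-5]+\sqrt5[3,1,-1]}{\sqrt{42}},$$

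$$|\tfrac92,\tfrac12\rangle=\frac{\sqrt5[3,1,-3]+\sqrt5[5,1,-5]+2[5,-1,-3]}{\sqrt{14}} .$$

For negative $M$, reverse the sign of every entry and write each determinant in decreasing order, keeping the coefficients positive.

The operator $c^\dagger_{3/2}$ inserts a 3, with a minus sign if 5 is present. Two overlaps contain more than one term:

$$\alpha_+(0)=\frac{(2-1)\sqrt5}{\sqrt{588}},\qquad\alpha_+(-2)=\frac{5+6}{14}.$$

The remaining entries of the table are single products. Their sum is $\sum_Mw(M)=55/14$, as the reduced matrix element $33/14$ of Ref. [2] requires.

We next bound $\theta$. First let $V=0$, so that both charges on the bond are conserved.

If one site is charged, the Cauchy–Schwarz inequality and Eq. (3) give

$$\Big\|\sum_\sigma a_\sigma^\dagger(x)a_\sigma(y)\Big\|\le\sqrt{171/196}<0.94 .$$

If both sites are neutral, put $\beta=\sqrt{16/21}$ and $\beta'=\sqrt{5/588}$. Outside the range of $F_b$, the absolute row sums of the bond matrix, in units of $t$, are

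$$\beta',\qquad\beta,\qquad\beta^2+\beta',\qquad\beta'(\beta+\beta'),\qquad\beta(1+\beta').$$

All are below 0.96. Restoring the weak hopping gives $\theta<0.96+4\max|t_m|/t$.

## Appendix B: Open segments

Put $\delta=N_c/L$, $\mu=-2t\cos\pi\delta$ and $f(k)=\max(\mu+2t\cos k,0)$. Define

$$p=\frac1\pi\int_0^\pi f(k)\,dk=\mu\delta+\frac{2t}{\pi}\sin\pi\delta .$$

Since $\sin(\pi/L)\le\pi/L$, we have $E_F-\mu N_c\le-Lp$.

On an open segment of $\ell$ sites, the minimum of the hopping energy minus $\mu$ times the particle number is $-\ell p+\gamma_\ell$, where

$$\gamma_\ell=\ell p-\sum_{j=1}^\ell f\!\left(\frac{\pi j}{\ell+1}\right).$$

A site with label 0 is a segment with $\ell=1$.

To see that $\gamma_\ell>0$, we use the Li–Yau argument in its lattice form [12]. Extend the occupied orbitals by zero to the infinite chain. Their momentum distribution satisfies $0\le n(k)\le\ell$, so

$$\int_{-\pi}^{\pi}(-2t\cos k-\mu)\,n(k)\,\frac{dk}{2\pi}\ge-\ell p .$$

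Equality would require $n(k)$ to be a nonconstant step function. This is impossible, because $n(k)$ is a trigonometric polynomial.

The trapezoidal rule gives $\gamma_\ell\to f(0)/2-p$ as $\ell\to\infty$, uniformly in $\mu$. The limit is positive, because $f(k)+f(\pi-k)\le f(0)$ with strict inequality near $k=\pi/2$. By continuity in $\mu$, there is a $\gamma>0$ with $\gamma_\ell\ge\gamma t$ for all $\ell$ and all $\delta\in[\delta_0,1-\delta_0]$.

Summing over $D$ segments gives

$$H_F\ge\mu N_c-Lp+\gamma tD\ge E_F+\gamma tD .$$
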